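# A short proof of the constrained BSDE representation for controlled pure jump Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandini and Fuhrman proved that the value function of a controlled pure jump Markov process is given by the minimal solution of a backward stochastic differential equation (BSDE) with nonpositive jumps, and equals the value of a randomized control problem. We give a direct proof. The solution of the BSDE is written down explicitly, and its minimality follows from Dynkin's formula applied to a corrected test function. The proof uses no penalization, martingale representation, weak compactness or existence theory for BSDEs. It also covers lower semicontinuous rewards and gives an explicit maximizing sequence of feedback intensities.

## 1. Introduction

### Known results

Control randomization goes back to Bouchard [3]. It was developed through BSDEs with constrained jumps by Kharroubi, Ma, Pham and Zhang [9] and by Kharroubi and Pham [10]. For pure jump processes with Borel state and action spaces, a bounded Feller rate kernel and bounded continuous rewards, the representation theorem is due to Bandini and Fuhrman [2, Theorem 5.1].

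After solving the Hamilton–Jacobi–Bellman (HJB) equation, their proof has four stages.

1. Penalized BSDEs are solved by martingale representation and identified with restricted randomized control problems.
2. Uniform estimates, weak compactness and Peng's monotonic limit argument produce the minimal solution.
3. The penalized BSDEs are identified with penalized HJB equations, whose limit is shown not to depend on the action.
4. This limit is shown to be a supersolution along every measurable control, and is compared with the value function.

I know of no other proof in this generality. Later treatments of related models also construct the solution by penalization. Bandini [1], for piecewise deterministic processes, avoids the penalized HJB equation by using dynamic programming and viscosity solutions, but keeps the penalized BSDEs. So does Fuhrman's simplified account of the diffusion case [5].

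### What is new

We remove all four stages. Let $v$ solve the HJB equation. The chain rule shows that $v(s,X_s)$ solves the constrained BSDE, so only minimality is at issue. By Girsanov's theorem, every solution dominates the reward of every randomized control. It therefore suffices to find randomized controls whose rewards approach $v$.

The idea is as follows. Put $h=Lv+f$, where $L$ is the controlled generator and $f$ the running reward. Resampling the action at rate $n$ from a law $\pi$ adds the term $n(\pi w-w)$ to the generator. For the test function
$$w=v+h/n$$
this term equals $\pi h-h$. It cancels the contribution $h$ of the current action and replaces it by $\pi h$. If $\pi h$ is maximal, the HJB equation cancels that term too, leaving an error of order $1/n$. One monotone approximation, built into the construction of $v$, makes this argument rigorous.

The proof gives the whole of [2, Theorem 5.1], with continuity of the rewards weakened to lower semicontinuity, and an explicit maximizing sequence. No result of [2] is assumed. An appendix, not needed for the main proof, recovers the other principal result of that paper, the existence theorem for measurable data [2, Theorem 4.2].

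### Credit for the ingredients

Adding a corrector to a test function is a classical averaging device; see Kurtz [11] and Evans [4]. Related limits for switching systems are studied in [12, 13]. Explicit supersolutions are used to produce solutions of constrained BSDEs in [10], and for optimal stopping the minimal solution is built from a reflected BSDE in [6]. The contraction argument in Step 1, the verification in Step 2 and the inequality in Step 4 are standard, and versions of them appear in [2]. The contribution here is Step 5, together with the approximation that it uses.

## 2. Setting and statement

Let $E$ and $A$ be nonempty Borel spaces, and let $T>0$. We write $\|\cdot\|$ for the supremum norm and "lsc" for lower semicontinuous. The assumptions are:

- **(A1)** $\lambda(x,a,dy)$ is a kernel from $E\times A$ to $E$ with $\lambda(x,a,E)\le c$ for a constant $c>0$. The measure $\lambda_0$ on $A$ is finite and has full support. The functions $f:[0,T]\times E\times A\to\mathbb R$ and $g:E\to\mathbb R$ are bounded and Borel.
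- **(A2)** The functions $f$ and $g$ are lsc. The kernel $\lambda$ is Feller: $(x,a)\mapsto\int\phi(y)\lambda(x,a,dy)$ is continuous for each bounded continuous $\phi$.

For bounded Borel $w$ put
$$Lw(s,x,a)=\int_E\big[w(s,y,a)-w(s,x,a)\big]\lambda(x,a,dy).$$
Functions of $(s,x)$ are also regarded as functions of $(s,x,a)$.

**The HJB equation.** A solution is a bounded Borel function $v(t,x)$ such that $Hv:=\sup_{a\in A}(Lv+f)$ is Borel and
$$v(t,x)=g(x)+\int_t^T Hv(s,x)\,ds,\qquad (t,x)\in[0,T]\times E. \tag{1}$$
This is the integral form of [2, Definition 2.1].

**The control problem.** Let $\alpha:[0,T]\times E\to A$ be Borel. Under $\mathbb P^{t,x}_\alpha$, the canonical jump process $X$ starts from $x$ at time $t$, and its marked point process has compensator $\lambda(X_{s-},\alpha(s,X_{s-}),dy)\,ds$. The value function is
$$V(t,x)=\sup_\alpha\mathbb E^{t,x}_\alpha\Big[g(X_T)+\int_t^T f(s,X_s,\alpha(s,X_s))\,ds\Big].$$

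**The randomized problem.** Fix $(t,x,a)$. Let $(T_m,\xi_m)_{m\ge1}$ be the canonical marked point process with marks in $E\times A$, with its natural filtration $(\mathcal F_s)$ and counting measure $p$. Let $(X,I)$ be the right-continuous step process that starts at $(x,a)$ and moves to $\xi_m$ at time $T_m$.

Let $\mathcal V$ be the set of bounded, strictly positive, predictable fields $\nu_s(b)$, $b\in A$. For $\nu\in\mathcal V$ put
$$\tilde p^\nu(ds\,dy\,db)=\nu_s(b)\lambda_0(db)\,\delta_{X_{s-}}(dy)\,ds+\lambda(X_{s-},I_{s-},dy)\,\delta_{I_{s-}}(db)\,ds .$$
Under $\mathbb P=\mathbb P^{t,x,a}$ there are no points up to time $t$, and afterwards $p$ has compensator $\tilde p:=\tilde p^1$. In particular $\mathcal F_t$ is trivial. Write $q=p-\tilde p$ and $q^\nu=p-\tilde p^\nu$.

Choose a predictable density $\rho^\nu=d\tilde p^\nu/d\tilde p$ with $0<\rho^\nu\le 1\vee\|\nu\|$, and set
$$D^\nu_s=\exp\Big(\int_t^s\!\!\int_A(1-\nu_r(b))\lambda_0(db)\,dr\Big)\prod_{t<T_m\le s}\rho^\nu(T_m,\xi_m),\qquad d\mathbb P_\nu=D_T^\nu\,d\mathbb P .$$
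We check in Section 3 that $\mathbb P_\nu$ is a probability measure. Define
$$J_s(\nu)=\mathbb E_\nu\Big[g(X_T)+\int_s^T f(r,X_r,I_r)\,dr\,\Big|\,\mathcal F_s\Big],\qquad v^*(t,x,a)=\sup_{\nu\in\mathcal V}J_t(\nu).$$

**The constrained BSDE.** Consider triples $(Y,Z,K)$ on $[t,T]$ such that:

- $Y$ is adapted and càdlàg, with $\mathbb E\sup_s|Y_s|^2<\infty$;
- $Z_s(y,b)$ is a predictable field, with $\mathbb E\int_t^T|Z|^2d\tilde p<\infty$, identified up to $\mathbb P\otimes\tilde p$-null sets;
- $K$ is predictable, càdlàg and nondecreasing, with $K_t=0$ and $\mathbb E K_T^2<\infty$.

An integral $\int_s^T$ against a random measure is taken over $(s,T]\times E\times A$. Such a triple is a *solution* if, almost surely, for all $s\in[t,T]$,
$$Y_s=g(X_T)+\int_s^T f(r,X_r,I_r)\,dr+K_T-K_s-\int_s^T Z\,dq-\int_s^T\!\!\int_A Z_r(X_r,b)\lambda_0(db)\,dr, \tag{2}$$
and
$$Z_s(X_{s-},b)\le0\qquad ds\otimes d\mathbb P\otimes\lambda_0(db)\text{-a.e.} \tag{3}$$
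It is *minimal* if $Y\le\bar Y$ on $[t,T]$, almost surely, for every solution $(\bar Y,\bar Z,\bar K)$.

**Theorem 1.** *Assume (A1) and (A2). Then (1) has a unique bounded lsc solution $v$. For every $(t,x,a)$, the BSDE (2)–(3) has a unique minimal solution. With $G=Hv-Lv-f$, it is given by*
$$Y_s=v(s,X_s),\qquad Z_s(y,b)=v(s,y)-v(s,X_{s-}),\qquad K_s=\int_t^sG(r,X_r,I_r)\,dr. \tag{4}$$
*Moreover, $Y_s=\operatorname{ess\,sup}_{\nu\in\mathcal V}J_s(\nu)$ for each $s\in[t,T]$, and*
$$V(t,x)=v(t,x)=Y_t=v^*(t,x,a).$$
*The feedback intensities $\nu^k$ defined in (11) below satisfy $J_s(\nu^k)\to Y_s$ almost surely.*

## 3. Standard facts

The laws above exist by [7, Theorem 3.6], and are nonexplosive because the rates are bounded. We use three further textbook facts.

- **(F1)** Let $\mu$ be a marked point process whose compensator $\tilde\mu$ has a bounded total rate with respect to time, and let $W$ be predictable. If $\mathbb E\int|W|\,d\tilde\mu<\infty$, then $\int W\,d(\mu-\tilde\mu)$ is a martingale of finite variation. Its second moment equals $\mathbb E\int W^2d\tilde\mu$ when the latter is finite [8, §II.1].
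- **(F2)** A predictable martingale of finite variation is constant [8, Corollary I.3.16].
- **(F3)** The process $D^\nu$ is a local martingale, namely the stochastic exponential of $\int(\rho^\nu-1)\,dq$. If it is a martingale, then under $\mathbb P_\nu$ the compensator of $p$ on $(t,T]$ is $\tilde p^\nu$ (Girsanov's theorem, [7, Theorem 4.5]).

To apply (F3), let $N_s$ count the points in $(t,s]$. Its intensity is at most $\beta=c+\lambda_0(A)$. For $z\ge1$, the process $z^{N_s}e^{-(z-1)\beta(s-t)}$ is thus a nonnegative local supermartingale, so $\mathbb E z^{N_T}<\infty$. Since
$$0<D^\nu_s\le e^{T\lambda_0(A)}(1\vee\|\nu\|)^{N_T},$$
$D^\nu$ is a square-integrable martingale, and $\mathbb P_\nu$ is a probability measure equivalent to $\mathbb P$.

Call $w(s,x,a)$ *regular* if it is bounded, Borel and Lipschitz in $s$ uniformly in $(x,a)$. Let $\dot w$ denote a bounded Borel version of its time derivative. Each path has finitely many jumps, so
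$$w(T,X_T,I_T)-w(s,X_s,I_s)=\int_s^T\dot w(r,X_r,I_r)\,dr+\int_s^T\big[w(r,y,b)-w(r,X_{r-},I_{r-})\big]\,dp. \tag{5}$$
For a bounded Borel function $\gamma$ on $A$, put
$$S^\gamma w(s,x,a)=\int_A\big[w(s,x,b)-w(s,x,a)\big]\gamma(b)\lambda_0(db).$$
Compensating (5) under $\mathbb P_\nu$ gives Dynkin's formula:
$$\mathbb E_\nu[w(T,X_T,I_T)\mid\mathcal F_s]-w(s,X_s,I_s)=\mathbb E_\nu\Big[\int_s^T(\dot w+Lw+S^{\nu_r}w)(r,X_r,I_r)\,dr\,\Big|\,\mathcal F_s\Big]. \tag{6}$$
Here and below, left limits may be dropped inside $dr$-integrals.

## 4. Proof of Theorem 1

### Step 1. The HJB equation and an approximation from below

Metrize products by the sum of the coordinate metrics. A bounded lsc function $\phi$ is the increasing limit of the $k$-Lipschitz functions
$$z\mapsto\inf_{z'}\{\phi(z')+k\,d(z,z')\},$$
which are bounded by $\|\phi\|$. Let $f_k\uparrow f$ be this approximation of $f$, and set $f_\infty=f$.

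Let $U_1,U_2,\dots$ be nonempty open sets forming a base of $A$, with repetitions allowed. Since $\lambda_0$ has full support, we can define
$$\pi_j=\frac{\lambda_0(\,\cdot\,\cap U_j)}{\lambda_0(U_j)},\qquad M_kh(s,x)=\max_{j\le k}\int_Ah(s,x,b)\,\pi_j(db),\qquad M_\infty h=\sup_kM_kh .$$
If a bounded Borel function $h$ is lsc in $a$, then
$$M_\infty h=\sup_{a\in A}h. \tag{7}$$
Indeed, $h(s,x,a)>z$ implies that $h(s,x,\cdot)>z$ on some $U_j$.

**Lemma.** *For each $k\in\{1,2,\dots,\infty\}$ there is a unique bounded lsc function $v_k$ such that*
$$v_k(t,x)=g(x)+\int_t^TM_k(Lv_k+f_k)(s,x)\,ds. \tag{8}$$
*The function $v:=v_\infty$ is the unique bounded lsc solution of (1), and $Lv+f$ is lsc in $a$. Moreover, $v_k\uparrow v$ pointwise.*

*Proof.* For bounded Borel $u(s,x)$ put
$$Qu=Lu+cu=\int_Eu(s,y)\lambda(x,a,dy)+\big(c-\lambda(x,a,E)\big)u(s,x).$$
The linear operator $Q$ preserves order and bounded increasing limits, and $\|Qu\|\le c\|u\|$. If $u$ is bounded and Lipschitz, then $Qu$ is uniformly Lipschitz in $s$ and, by the Feller property, continuous in $(x,a)$. It is therefore jointly continuous. Taking increasing limits shows that $Qu$ is lsc whenever $u$ is bounded and lsc. For such $u$, the function $Lu+f=Qu+f-cu$ is lsc in $a$. By (7), equation (8) with $k=\infty$ is then the same as (1).

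By variation of constants, (8) is the fixed point equation of
$$\Phi_ku(t,x)=e^{-c(T-t)}g(x)+\int_t^Te^{-c(s-t)}M_k(Qu+f_k)(s,x)\,ds .$$
The bounded lsc functions form a complete metric space under the uniform distance. The map $\Phi_k$ preserves this space, by Fatou's lemma and because suprema of lsc functions are lsc. It is a contraction with constant $1-e^{-cT}$. This proves existence and uniqueness.

The maps $\Phi_k$ preserve order and increase with $k$. Iterating them from $0$ gives $v_1\le v_2\le\dots\le v$. Hence $u=\sup_{k<\infty}v_k$ is bounded and lsc. Monotone convergence and an interchange of suprema give
$$M_k(Qv_k+f_k)\uparrow M_\infty(Qu+f).$$
Letting $k\to\infty$ in $v_k=\Phi_kv_k$ yields $u=\Phi_\infty u$, so $u=v$. ∎

By (1), $v$ is regular and we may take $\dot v=-Hv$. Thus
$$\dot v+Lv+f=-G. \tag{9}$$
The function $G$ is bounded, Borel, nonnegative and upper semicontinuous in $a$, and $\inf_aG=0$.

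### Step 2. The equality $V=v$

Dynkin's formula for $X$ under $\mathbb P^{t,x}_\alpha$ is obtained exactly as (6). Together with (9), it gives
$$\mathbb E_\alpha^{t,x}\Big[g(X_T)+\int_t^Tf(s,X_s,\alpha(s,X_s))\,ds\Big]=v(t,x)-\mathbb E^{t,x}_\alpha\int_t^TG(s,X_s,\alpha(s,X_s))\,ds .$$
Hence $V\le v$.

Conversely, fix $\varepsilon>0$ and a dense sequence $(a_i)$ in $A$. The set $\{a:G(s,x,a)<\varepsilon\}$ is open and nonempty. Let $\alpha(s,x)$ be the first $a_i$ in it. This feedback is Borel, and it gives $V\ge v-\varepsilon T$.

### Step 3. The triple (4) is a solution

All three components of (4) are bounded. The process $Y$ is adapted and càdlàg, $Z$ is predictable, and $K$ is adapted, continuous and nondecreasing.

We have $Z_s(X_{s-},b)=0$. Thus (3) holds, the last term of (2) vanishes, and
$$\int_s^TZ\,d\tilde p=\int_s^TLv(r,X_r,I_r)\,dr.$$
By (5) and (9),
$$g(X_T)-Y_s=\int_s^T(\dot v+Lv)(r,X_r,I_r)\,dr+\int_s^TZ\,dq=-\int_s^Tf(r,X_r,I_r)\,dr-(K_T-K_s)+\int_s^TZ\,dq .$$
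This is (2).

### Step 4. Every solution dominates every randomized reward

Let $(\bar Y,\bar Z,\bar K)$ be a solution and let $\nu\in\mathcal V$. Written in terms of $q^\nu$, equation (2) reads
$$\bar Y_s=g(X_T)+\int_s^Tf(r,X_r,I_r)\,dr-\int_s^T\bar Z\,dq^\nu+\Big\{\bar K_T-\bar K_s-\int_s^T\!\!\int_A\bar Z_r(X_r,b)\nu_r(b)\lambda_0(db)\,dr\Big\}.$$
The term in braces is nonnegative, by (3) and the monotonicity of $\bar K$.

The measure $\tilde p$ has bounded mass on $(t,T]$, and $\tilde p^\nu\le(1\vee\|\nu\|)\tilde p$. By the Cauchy–Schwarz inequality, $\int_t^T|\bar Z|\,d\tilde p^\nu$ lies in $L^2(\mathbb P)$. So does $\bar Y_s$. Since $D^\nu_T\in L^2(\mathbb P)$, both are $\mathbb P_\nu$-integrable. By (F1), $\int\bar Z\,dq^\nu$ is a $\mathbb P_\nu$-martingale. Conditioning on $\mathcal F_s$ gives
$$\bar Y_s\ge J_s(\nu)\qquad\text{a.s.} \tag{10}$$

### Step 5. The corrector

For finite $k$ put $h_k=Lv_k+f_k$. Since $v_1\le v_k\le v$, the constant $B=\sup_k\|h_k\|$ is finite. By (8), $v_k$ is $B$-Lipschitz in time, with $\dot v_k=-M_kh_k$. Hence $h_k$ is regular, with $\|\dot h_k\|\le 2cB+k$. Consequently
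$$R_k:=\dot h_k+Lh_k+S^1h_k\qquad\text{satisfies}\qquad\|R_k\|\le k+4cB+2\lambda_0(A)B .$$

Let $j(s,x)\le k$ be the first index attaining the maximum in $M_kh_k(s,x)$. It is a Borel function of $(s,x)$. Define
$$\gamma(s,x,b)=1+k^2\,\frac{\mathbf 1_{U_{j(s,x)}}(b)}{\lambda_0(U_{j(s,x)})},\qquad \nu^k_s(b)=\gamma(s,X_{s-},b). \tag{11}$$
Only $U_1,\dots,U_k$ occur, so $\nu^k$ is bounded and belongs to $\mathcal V$. Its effect is to resample the action from $\pi_{j(s,X_{s-})}$ at the additional rate $k^2$.

Now take the regular function
$$w=v_k+k^{-2}h_k .$$
Since $v_k$ does not depend on $a$, at each point $(s,x,a)$ we have
$$\begin{aligned}
\dot w&=-M_kh_k+k^{-2}\dot h_k,\\
Lw+f_k&=h_k+k^{-2}Lh_k,\\
S^{\gamma(s,x,\cdot)}w&=M_kh_k-h_k+k^{-2}S^1h_k .
\end{aligned}$$
Adding the three lines gives
$$\dot w+Lw+S^{\gamma(s,x,\cdot)}w+f_k=k^{-2}R_k .$$
Insert this in (6). Using $f\ge f_k$, $v_k(T,\cdot)=g$ and $\|w-v_k\|\le B/k^2$, we obtain
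$$J_s(\nu^k)\ \ge\ v_k(s,X_s)-\frac{2B+T\|R_k\|}{k^2}\ \ge\ v_k(s,X_s)-\frac Ck\qquad\text{a.s.}, \tag{12}$$
where $C$ does not depend on $k$.

### Conclusion

All the measures $\mathbb P_\nu$ are equivalent to $\mathbb P$. By (10) and (12), for every solution and each $s$, almost surely,
$$\bar Y_s\ \ge\ \operatorname*{ess\,sup}_{\nu\in\mathcal V}J_s(\nu)\ \ge\ J_s(\nu^k)\ \ge\ v_k(s,X_s)-\frac Ck\ \xrightarrow[k\to\infty]{}\ v(s,X_s)=Y_s .$$
By right-continuity, $\bar Y\ge Y$ on all of $[t,T]$ almost surely. Thus (4) is minimal.

By Step 3 we may take $\bar Y=Y$ in this chain. This gives $Y_s=\operatorname{ess\,sup}_\nu J_s(\nu)=\lim_kJ_s(\nu^k)$. At $s=t$ it gives $v(t,x)=Y_t=v^*(t,x,a)$, and $V=v$ by Step 2.

**Uniqueness.** Two minimal solutions have the same first component. If they are $(Y,Z,K)$ and $(Y,Z',K')$, then (2) gives
$$\int_t^s(Z-Z')\,dq=K_s-K'_s-\int_t^s\!\!\int_A(Z_r-Z'_r)(X_r,b)\lambda_0(db)\,dr .$$
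The left side is a martingale of finite variation and the right side is predictable. By (F2), both vanish. The isometry in (F1) then gives $Z=Z'$, and hence $K=K'$. This proves Theorem 1. ∎

## Appendix. Measurable data

Without (A2), $v^*$ may depend on $a$, but a minimal solution still exists [2, Theorem 4.2]. This also has a short proof. We use the penalized HJB equation of [2] and the verification argument of its Lemma 4.4. We then pass to the limit in deterministic functions, so that no BSDE estimates or weak limits are needed.

**Theorem 2.** *Under (A1) alone, the BSDE (2)–(3) has a unique minimal solution, and*
$$Y_s=v^*(s,X_s,I_s)=\operatorname*{ess\,sup}_{\nu\in\mathcal V}J_s(\nu),\qquad s\in[t,T]. \tag{13}$$

*Proof.* Step 4 and the uniqueness argument used only (A1). It therefore suffices to construct a solution satisfying (13).

*The process $Y$.* Put
$$\Pi w(s,x,a)=\int_A[w(s,x,b)-w(s,x,a)]^+\lambda_0(db).$$
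At each fixed time, $L$ and $\Pi$ are Lipschitz in the supremum norm, with constants independent of time. For each $n\ge1$, Picard iteration gives a regular function $w_n$ with
$$\dot w_n+Lw_n+f+n\Pi w_n=0,\qquad w_n(T,x,a)=g(x).$$
By (6),
$$w_n(s,X_s,I_s)-J_s(\nu)=\mathbb E_\nu\Big[\int_s^T(n\Pi w_n-S^{\nu_r}w_n)(r,X_r,I_r)\,dr\,\Big|\,\mathcal F_s\Big].$$
The right side is nonnegative if $\nu\le n$. It is at most $2\varepsilon T\lambda_0(A)\|w_n\|$ if $\nu_r(b)$ equals $n$ where $w_n(r,X_{r-},b)>w_n(r,X_{r-},I_{r-})$ and equals $\varepsilon\in(0,1)$ elsewhere. Hence
$$w_n(s,X_s,I_s)=\operatorname*{ess\,sup}_{\nu\le n}J_s(\nu).$$
Taking $s=t$, with $(t,x,a)$ arbitrary, shows that $\|w_n\|\le\|g\|+T\|f\|$ and $w_n\uparrow w:=v^*$. So $w$ is bounded and Borel, and $Y_s:=w(s,X_s,I_s)$ satisfies (13).

*The limit of the penalty.* By bounded convergence in the equation for $w_n$,
$$\kappa(s,x,a):=\lim_n\,n\int_0^s\Pi w_n(r,x,a)\,dr=w(0,x,a)-w(s,x,a)-\int_0^s(Lw+f)(r,x,a)\,dr. \tag{14}$$
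The function $\kappa$ is bounded, Borel, nonnegative and nondecreasing in $s$. As a supremum of functions continuous in $s$, $w$ is lsc in $s$. Thus $\kappa$ is upper semicontinuous in $s$ and, being nondecreasing, right-continuous. In particular $Y$ is càdlàg. Since the limit in (14) is finite, bounded convergence also gives
$$\int_0^T\Pi w(r,x,a)\,dr=0\qquad\text{for all }(x,a). \tag{15}$$

*The components $Z$ and $K$.* With $T_0=t$ and $\xi_0=(x,a)$, define
$$Z_s(y,b)=w(s,y,b)-w(s,X_{s-},I_{s-}),$$
$$K_s=\sum_{m\ge0}\mathbf 1_{\{T_m<s\}}\big[\kappa(s\wedge T_{m+1},\xi_m)-\kappa(T_m,\xi_m)\big].$$
The field $Z$ is bounded and predictable. It satisfies (3) by (15), because each path visits finitely many states.

The process $K$ is nondecreasing and càdlàg, with $K_t=0$ and $K_T\le\|\kappa\|(N_T+1)\in L^2$. It is predictable because $T_m$, $\xi_m$ and $s\wedge T_{m+1}$ are predictable on the predictable set $\{T_m<s\}$.

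Finally, apply (14) between consecutive points and add the jumps at those points. This gives
$$g(X_T)-Y_s=\int_s^TZ\,dp-\int_s^T(Lw+f)(r,X_r,I_r)\,dr-(K_T-K_s).$$
Since
$$\int_s^TZ\,d\tilde p=\int_s^TLw(r,X_r,I_r)\,dr+\int_s^T\!\!\int_AZ_r(X_r,b)\lambda_0(db)\,dr,$$
this is (2). ∎
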